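\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[top=1in, bottom=0.8in, left=0.8in, right=0.8in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{4-critical graphs on surfaces without cycles of length from 4 to 7}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that only finitely many 4-critical graphs without cycles of length from 4 to 7 embed in any given surface, and that this fails when 7 is replaced by 6.
\end{abstract}

\section{Introduction}
All graphs below are finite and simple, and all surfaces are compact, connected and without boundary. A graph is \emph{4-critical} if it is not 3-colorable but all its proper subgraphs are.

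Steinberg's conjecture, that planar graphs with neither 4-cycles nor 5-cycles are 3-colorable, is false \cite{CHKLS}. Erd\H{o}s asked for the least $k$ such that excluding the cycles of length from 4 to $k$ makes a planar graph 3-colorable. Abbott and Zhou \cite{AZ} proved $k\le 11$, and Borodin, Glebov, Raspaud and Salavatipour \cite{BGRS} proved $k\le 7$. Related results hold for list coloring \cite{DP} and for DP-coloring \cite{JKZ,KJZ}.

Zhao \cite{Zhao} showed that every surface has such a number $k$, depending on the surface. No single $k$ serves all surfaces, since there are graphs of large girth and large chromatic number \cite{Erdos}. On a general surface one therefore asks for a finite list of obstructions. The model is Thomassen's theorem that each surface carries only finitely many 4-critical graphs of girth at least 5 \cite{Tho}; see \cite{DKT,PT} for linear bounds on their order. The problem of Erd\H{o}s then takes the following form.

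\begin{quote}
What is the least $k$ such that every surface carries only finitely many 4-critical graphs without cycles of length from 4 to $k$?
\end{quote}

Thomas and Yerger \cite[Chapter 4]{Yerger} proved $k\le 10$: such a graph of Euler genus $g$ has at most $2442g+37$ vertices. Hamaker and Vatter \cite{HV} combined the Kostochka--Yancey bound \cite{KY} with a count of triangles in the plane, and the same count on a surface gives $k\le 9$. We know of no better bound. The next two theorems show that the answer is 7.

\begin{theorem}\label{thm_main}
For every surface $\Sigma$, only finitely many 4-critical graphs without cycles of length from 4 to 7 embed in $\Sigma$. There are none if $\Sigma$ is the sphere or the projective plane.
\end{theorem}

\begin{theorem}\label{thm_six}
There is a surface in which infinitely many 4-critical graphs without cycles of length from 4 to 6 embed.
\end{theorem}

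Theorem \ref{thm_six} does not decide the planar question for $k=6$. Our proof of Theorem \ref{thm_main} does not give a bound linear in the genus, but we obtain one when 8-cycles are excluded too.

\begin{theorem}\label{thm_eight}
A 4-critical graph of Euler genus at most $g$ without cycles of length from 4 to 8 has at most $36g-63$ vertices.
\end{theorem}

Theorems \ref{thm_main} and \ref{thm_eight} rest on the following inequality, which does not involve an embedding. It is tight for $K_4$ and for the Moser spindle.

\begin{theorem}\label{thm_density}
If a 4-critical graph with $n$ vertices and $e$ edges contains $t$ pairwise edge-disjoint triangles, then $2e\ge 3n+t-1$.
\end{theorem}

Our edge insertion resembles a reduction used by Kang, Jin and Zhu \cite{KJZ} for planar graphs without cycles of length 4, 7 or 9. There one colors part of the graph in advance, deletes a few low-degree vertices around small faces, inserts an edge between two of their neighbors, and lets the small faces carry charge as units. In the plane one must check that the inserted edge creates no forbidden cycle. We rely instead on a potential that rewards triangles. The potential method and the extension construction in Section \ref{sec_not} are due to Kostochka and Yancey \cite{KY}, and the equality case of Lemma \ref{lem_gap} follows their collapsible sets \cite{KY2}. Triangles enter the potential of \cite{MS} with the opposite sign. Triangles joined at 4-vertices are the ``snowflakes'' of \cite{JKZ}. For line graphs of subcubic graphs, Theorem \ref{thm_density} is essentially a bound of Jakobsen \cite{Jak}, which Cranston and Rabern \cite{CR} improved by Kempe changes. Our chains correspond to their ``poor fragments'', and Lemma \ref{lem_chain} is a version of their bound on such fragments that tolerates exceptional vertices.

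An embedded graph whose cycles are all contractible is planar \cite{MT}, and a fixed subgraph can be found in linear time in graphs on a fixed surface \cite{Epp}. So Theorem \ref{thm_main} has the following consequence.

\begin{corollary}
For every surface $\Sigma$ there is an integer $w$ with the following property. If a graph without cycles of length from 4 to 7 is embedded in $\Sigma$ with no noncontractible cycle shorter than $w$, then it is 3-colorable. Moreover, 3-colorability of graphs in $\Sigma$ without cycles of length from 4 to 7 can be decided in linear time.
\end{corollary}

\section{Marked triangles, potentials, and other notations}\label{sec_not}

From now on a \emph{coloring} is a proper 3-coloring, and \emph{critical} means 4-critical. Critical graphs are 2-connected and have minimum degree at least 3. We write $n(G)$ and $e(G)$ for the numbers of vertices and edges of $G$, and $[uvw]$ for a triangle.

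\begin{definition}
A \emph{marked graph} is a graph $G$ together with a family of pairwise edge-disjoint \emph{marked} triangles. An edge in no marked triangle is \emph{plain}. The marked triangles and the plain edges are the \emph{units} of $G$. Let $t(G)$ be the number of marked triangles and $t_G(v)$ the number containing $v$. Thus $v$ lies in $D_G(v)=d_G(v)-t_G(v)$ units. The \emph{potential} of $G$ is
\begin{equation}\label{eq_p}
p(G)=3n(G)-2e(G)+t(G)=\sum_{v\in V(G)}\Bigl(3-d_G(v)+\tfrac13 t_G(v)\Bigr).
\end{equation}
\end{definition}

The marked triangles of a subgraph are the marked triangles of $G$ that it contains entirely. We write $p(S)$ for $p(G[S])$. Theorem \ref{thm_density} says that critical marked graphs have potential at most 1.

\begin{definition}
In a critical marked graph $G$ every vertex has $D_G(v)\ge 2$. Call $v$ \emph{light} if $D_G(v)=2$, and \emph{heavy} otherwise. A light vertex is either a \emph{tip}, with degree 3 and one marked triangle, or a \emph{joint}, with degree 4 and two marked triangles. The \emph{outer neighbor} of a tip is the other end of its plain edge. An \emph{$i$-tip triangle} is a marked triangle with $i$ tips and $3-i$ joints. The \emph{excess} of $G$ is $x(G)=\sum_v (D_G(v)-2)$.
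\end{definition}

Note that $G$ has maximum degree at most $2x(G)+4$, and that the values $D_G(v)$ of the heavy vertices sum to at most $3x(G)$.

Let $H$ be a subgraph of $G$. Adding to $H$ a missing edge of $G[V(H)]$ lowers the potential by 1 if it completes a marked triangle, and by 2 otherwise. Suppose $H$ is induced and a marked triangle has exactly two vertices in $H$. Adding the third vertex and its two edges in this triangle does not change the potential. We call this \emph{attaching an ear}. A set $S\subseteq V(G)$ is \emph{closed} if no marked triangle has exactly two vertices in $S$. The \emph{boundary} of $S$ consists of its vertices with a neighbor outside $S$.

A marked triangle is \emph{open} in $H$ if exactly two of its edges are in $H$. There are at most $p(H)-p(V(H))$ open triangles. The difference $D_H(v)-D_G(v)$ is at most the number of open triangles whose two edges in $H$ meet at $v$.

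Next we describe the extension construction. Let $G$ be critical, let $S$ be closed with $\emptyset\ne S\ne V(G)$, and let $\phi$ be a coloring of $G[S]$. Add a triangle $[b_1b_2b_3]$ to $G-S$, and join $v$ to $b_i$ whenever $v$ has a neighbor of color $i$ in $S$. The resulting graph is not colorable, so it has a critical subgraph $W$. The set $B=V(W)\cap\{b_1,b_2,b_3\}$ is nonempty, since $G-S$ is colorable. For each edge $vb_i$ of $W$ with $v\notin B$, choose one edge of $G$ from $v$ to a vertex of color $i$ in $S$. Let $H'$ be the subgraph of $G$ formed by $G[S]$, $W-B$ and the chosen edges.

A marked triangle of $H'$ that is not inside $S$ has at most one vertex in $S$, so it corresponds to a triangle of $W$. Mark these triangles of $W$, and also $[b_1b_2b_3]$ if $W$ contains it. Then $D_W(v)=D_{H'}(v)$ for $v\in V(W)\setminus B$, and
\begin{equation}\label{eq_ext}
p(H')=p(S)+p(W)-p(W[B])\le p(S)+p(W)-3,
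\end{equation}
with equality only if $|B|=1$. We call $(W,H')$ an \emph{extension} of $S$.

\begin{lemma}\label{lem_tips}
Let $G$ be a critical marked graph.
\begin{enumerate}[(1)]
\item If $p(G)\ge1$, then some marked triangle contains two tips.
\item Let $[uvw]$ be marked, where $u$ and $v$ are tips with outer neighbors $u'$ and $v'$. A coloring $\phi$ of $G-\{u,v\}$ extends to $G$ unless $\phi(u')=\phi(v')\ne\phi(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A vertex of degree at least 4 satisfies $d(v)-3\ge d(v)/4\ge t_G(v)/2$. If every marked triangle had two such vertices, then $\sum_v(d(v)-3)\ge t(G)$, that is, $p(G)\le0$.

(2) Each of $u$ and $v$ has an available color. The extension fails only if both have the same single available color.
\end{proof}

\begin{lemma}\label{lem_gap}
Let $G$ be a critical marked graph, and suppose that all critical marked graphs with fewer vertices have potential at most 1.
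\begin{enumerate}[(1)]
\item Every subgraph $H$ with $n(H)\ge4$ has $p(H)\ge p(G)$. If $H$ is not spanning, then $p(H)\ge p(G)+2$.
\item Let $S$ be closed, with $4\le|S|<n(G)$ and $p(S)=p(G)+2$. Then every coloring of $G[S]$ is constant on the boundary of $S$, and no vertex outside $S$ has two neighbors in $S$. The marked graph $G/S$, obtained by identifying $S$ to one vertex, is critical and has potential 1.
\end{enumerate}
\end{lemma}

\begin{proof}
If $S$ is closed and $4\le|S|<n(G)$, then an extension of $S$ has $n(W)<n(G)$. So (\ref{eq_ext}) gives $p(H')\le p(S)-2$.

(1) Among subgraphs with at least four vertices, take one of least potential and, subject to this, with the most vertices. It is induced and its vertex set is closed. By the previous paragraph it is $G$. This proves the first assertion, and also the second one when $V(H)$ is closed.

Now let $H$ be any non-spanning subgraph with $n(H)\ge 4$. We may assume it is induced. Attach ears one at a time, as long as the graph stays induced. Suppose that a new ear $z$ makes it non-induced. A single missing edge at $z$ cannot complete a marked triangle, so adding all missing edges at $z$ lowers the potential by at least 2, and we are done. Otherwise we reach a closed set $S$ with $p(S)=p(H)$. We have $S\ne V(G)$, because the last ear, if there is one, has only two neighbors in $S$. Hence $p(H)\ge p(G)+2$.

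(2) Take the extension given by any coloring of $G[S]$. Equality holds throughout $p(G)\le p(H')\le p(S)+p(W)-3\le p(G)$. Hence $p(W)=1$ and $|B|=1$, and $H'=G$ by (1). So all edges leaving $S$ were chosen, for distinct edges of $W$ at the same vertex $b_i$. In particular $W=G/S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_density}]
Let $G$ be a critical marked graph with $p(G)\ge2$ and with the fewest vertices. Then $G\ne K_4$. Take $u,v,w,u',v'$ as in Lemma \ref{lem_tips}. If $u'=v'$, let $H$ consist of $[uvw]$, $uu'$ and $vu'$, so that $p(H)=3$. If $u'\ne v'$, then Lemma \ref{lem_tips}(2) shows that $u'v'\notin E(G)$ and that $G-\{u,v\}+u'v'$ is not colorable. This graph has a critical subgraph $W$, which contains $u'v'$. Then $H=W-u'v'$ has $p(H)=p(W)+2\le3$. In both cases Lemma \ref{lem_gap}(1) gives $p(G)\le1$, a contradiction.
\end{proof}

Hence Lemma \ref{lem_gap} applies to every critical marked graph. We now put the insertion of an edge in a general form.

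\begin{definition}
Let $U\subseteq V(G)$ be such that $V(G)\setminus U$ is closed. Let $r,r'\notin U$ be distinct vertices, each joined to $U$ by a plain edge. The triple $(U,r,r')$ is \emph{reducible} if every coloring of $G-U$ that gives $r$ and $r'$ different colors extends to $G$.
\end{definition}

If $G$ is critical and $(U,r,r')$ is reducible, then $rr'\notin E(G)$ and $G-U+rr'$ is not colorable. Any critical subgraph $W$ of this graph contains the edge $rr'$, which we regard as plain. We call $W$ a \emph{reduct} of $G$. In Lemma \ref{lem_tips}(2), the triple $(\{u,v\},u',v')$ is reducible whenever $u'\ne v'$.

\begin{lemma}\label{lem_reduct}
Let $W$ be a reduct for $(U,r,r')$, and let $H=W-rr'$.
\begin{enumerate}[(1)]
\item We have $p(W)\ge p(G)$ and $x(W)\le x(G)+p(W)-p(G)$. If $H$ is an induced subgraph of $G$, then $D_W(v)\le D_G(v)$ for all $v\in V(W)$.
\item If $p(W)=p(G)$, then $H$ is induced, and attaching ears to $H$ yields $G[S]$ for a closed set $S$ disjoint from $U$ with $p(S)=p(G)+2$. Each vertex of $S\setminus V(H)$ has exactly two neighbors in $S$.
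\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem_gap}, $p(W)+2=p(H)\ge p(V(H))\ge p(G)+2$. So at most $p(W)-p(G)$ triangles are open in $H$, and none if $H$ is induced. Each of $r,r'$ gains the unit $rr'$ but loses a plain edge to $U$. The bounds on $D_W$ and $x(W)$ follow.

(2) An ear attached to a subgraph of $G-U$ is not in $U$, since $V(G)\setminus U$ is closed. So every graph in the process is non-spanning and has potential $p(G)+2$. By Lemma \ref{lem_gap}(1) each of them is induced. The two edges at an ear lie in a marked triangle that is already complete, so no later ear is attached along them.
\end{proof}

Let $V(G)\setminus U$ be closed. A \emph{terminal} of $U$ is a light vertex outside $U$ with a neighbor in $U$. Given a coloring of $G-U$ and two colors, a \emph{Kempe component} is a component of the subgraph induced by these colors. It is \emph{clean} if it has no heavy vertex. Swapping the two colors on a Kempe component gives another coloring.

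\begin{lemma}\label{lem_kempe}
Fix a coloring of $G-U$ and two colors. Each clean component contains at most two terminals, and the other components contain at most $3x(G)$ terminals altogether.
\end{lemma}

\begin{proof}
Each unit at $v$ gives $v$ at most one neighbor in its component. So light vertices have degree at most 2 there, and terminals have degree at most 1. This proves the first assertion. From a terminal in a component that is not clean, follow the path of light vertices up to the first heavy vertex. Different terminals give different last edges, and a heavy vertex $v$ is the end of at most $D_G(v)$ of them.
\end{proof}

\begin{lemma}\label{lem_tight}
Let $G$ be a critical marked graph with $p(G)=1$. Then $G$ has a heavy vertex. If $z$ is the only one, then $z$ lies in no marked triangle and all other vertices are tips.
\end{lemma}

\begin{proof}
Take $u,v,w,u',v'$ as in Lemma \ref{lem_tips}. If $u'=v'$, then this vertex has two plain edges and is heavy.

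Suppose there is no heavy vertex. Then $u',v',w$ are distinct terminals of $\{u,v\}$. Color $G-\{u,v\}$. By Lemma \ref{lem_tips}(2), we may assume that they have colors $1,1,2$. By Lemma \ref{lem_kempe}, some Kempe component for the colors $1,2$ contains exactly one of them. After a swap on it the coloring extends to $G$, a contradiction.

We prove the second assertion by induction on $n(G)$. It is clear for $K_4$, so let $n(G)>4$. We first find a marked triangle $[abc]$, not containing $z$, such that $a$ and $b$ are joined to $z$ by plain edges. If $u'=v'$, then $[uvw]$ will do.

Otherwise let $W$ be a reduct for $(\{u,v\},u',v')$. By Lemma \ref{lem_reduct} and the first assertion, $p(W)=1$ and $z$ is the only heavy vertex of $W$. By induction, $W-z$ is covered by disjoint 3-tip triangles, say $j$ of them. Now (\ref{eq_p}) gives $d_W(z)=j+2$. So in $W-u'v'$ the vertex $z$ has two neighbors $a,b$ in one marked triangle $[abc]$. Let $H_0$ consist of $[abc]$, the edges $za$ and $zb$, and the marked triangles of $G$ that contain these two edges, if any. Then $p(H_0)=3$ and $u,v\notin V(H_0)$. By Lemma \ref{lem_gap}, $H_0$ is induced, its vertex set is closed, and no two of its boundary vertices are adjacent. The vertex $z$ is on the boundary, because it lies in only two units of $H_0$. The third vertex of a marked triangle containing $za$ or $zb$ would have degree 2 in $H_0$, so it would be a boundary vertex adjacent to $z$. Hence $za$ and $zb$ are plain in $G$.

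The set $S=\{z,a,b,c\}$ has potential 3 and is closed, by Lemma \ref{lem_gap}(1). So $G/S$ is critical with potential 1, and only the identified vertex can be heavy in it. By induction, this vertex lies in no marked triangle and all other vertices of $G/S$ are tips. Thus $[abc]$ is the only marked triangle of $G$ meeting $S$, and the assertion follows.
\end{proof}

\section{The proof of Theorem \ref{thm_main}}

The \emph{type} of a critical marked graph $G$ is the pair $(1-p(G),x(G))$ of nonnegative integers. We derive Theorem \ref{thm_main} from a statement that does not mention surfaces.

\begin{theorem}\label{thm_bounded}
For all integers $\ell,x,s\ge0$ there is an integer $N$ with the following property. If $G$ is a critical marked graph of type $(\ell,x)$, and some set of at most $s$ vertices meets all its cycles of length from 4 to 7, then $n(G)\le N$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm_main} and \ref{thm_eight}]
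Let $k\in\{7,8\}$, and let $G$ be a critical graph of Euler genus at most $g$ without cycles of length from 4 to $k$. Its triangles are edge-disjoint, and we mark all of them. Write $n,e,t,p,x$ for its parameters. Take a cellular embedding of least Euler genus \cite{MT}, with $f$ faces, so that $n-e+f\ge2-g$.

The edges of a face of length at most $k$ form a graph of minimum degree at least 2 whose blocks are edges and triangles. Choose an end-block of this graph. It is a triangle, and at two or more of its vertices the face has a corner between the two edges of the triangle. Two faces cannot choose the same triangle, since one of its vertices would then have degree 2 in $G$. So at most $t$ faces have length at most $k$, and
\begin{equation}\label{eq_euler}
2e\ge (k+1)f-(k-2)t\ge (k+1)(2-g-n+e)-(k-2)t .
\end{equation}

We have $x=2e-3t-2n$. For $k=7$, inequality (\ref{eq_euler}) reads $2p-x=8n-6e+5t\ge16-8g$, that is,
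\[
2(1-p)+x\le 8g-14 .
\]
By Theorem \ref{thm_density} this is impossible for $g\le1$, and it leaves finitely many types for each $g$. So Theorem \ref{thm_main} follows from Theorem \ref{thm_bounded} with $s=0$.

For $k=8$, let $e_0=e-3t$. Then (\ref{eq_euler}) reads $3p-e_0=9n-7e+6t\ge18-9g$. Since $n=4e_0-5x-3p$, we get $n\le 9p+36g-72\le36g-63$.
\end{proof}

We prove Theorem \ref{thm_bounded} by induction on $(\ell,x)$ in lexicographic order, for all $s$ at once. Fix $(\ell,x)$, and let $\C_s$ be the class of marked graphs satisfying the hypothesis. We write $O(1)$ for a quantity whose absolute value is bounded in terms of $\ell$, $x$ and $s$.

\subsection{Structural properties}

\begin{lemma}\label{lem_growth}
If $G\in\C_s$ has a subgraph $H$ with $n(H)\ge 4$ and $p(H)\le2$, then $n(G)$ is bounded in terms of $\ell$, $x$, $s$ and $n(H)$.
\end{lemma}

\begin{proof}
Add missing edges and attach ears to $H$ until we reach $G[S]$ for a closed set $S$. By Lemma \ref{lem_gap}(1), at most $\ell+1$ missing edges are added. Each ear is attached along its own edge, which is an edge of $H$ or an added one. So $|S|$ is bounded, and $p(S)\le p(H)$.

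If $S\ne V(G)$, take an extension $(W,H')$ of $S$. By (\ref{eq_ext}), $p(G)\le p(H')\le p(W)-1$, so $W$ has smaller type than $G$. The vertices of $B$ have bounded degree in $W$, and at most $\ell$ triangles are open in $H'$. Hence $x(W)$ is bounded. Also, some $s+3$ vertices meet all cycles of length from 4 to 7 in $W$. By the induction hypothesis $n(W)$ is bounded, and so is $n(H')$.

We have $p(H')\le p(H)-2$, and we repeat the argument with $H'$. The potential never falls below $1-\ell$, so we reach $V(G)$ after at most $\ell+1$ repetitions.
\end{proof}

The \emph{depth} of a vertex or subgraph is its distance from the set of heavy vertices. It is infinite if there are none.

\begin{lemma}\label{lem_key}
For every $s$ there is an integer $R(s)$ with the following property. Let $G\in\C_s$ with $n(G)>R(s)$, and let $W$ be a reduct for a triple $(U,r,r')$ in which $r$ has depth greater than $R(s)$. Then $W\in\C_{s+1}$, and $W$ has the same heavy vertices as $G$. Moreover, for the set $S$ of Lemma \ref{lem_reduct}(2), the graph $G-S$ is connected and is covered by 3-tip triangles of $G$ disjoint from $S$. In particular, every vertex of $U$ lies in a 3-tip triangle.
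\end{lemma}

\begin{proof}
Let $H=W-rr'$. Some $s+1$ vertices meet all cycles of length from 4 to 7 in $W$, and $x(W)\le x+\ell$.

Suppose that $W$ has smaller type than $G$, so that $n(W)=O(1)$. If $p(W)\le0$ or $H$ is not induced, then $p(V(H))\le2$, and $n(G)=O(1)$ by Lemma \ref{lem_growth}. Otherwise $W$ has a heavy vertex by Lemma \ref{lem_tight}, and this vertex is heavy in $G$ by Lemma \ref{lem_reduct}(1). Since $H$ is connected, $r$ has depth $O(1)$. We choose $R(s)$ so large that both outcomes are excluded.

Lemma \ref{lem_reduct} now gives $p(W)=p(G)$, $x(W)=x(G)$ and $D_W\le D_G$. So $W$ and $G$ have the same heavy vertices, and all vertices outside $S$ are light. By Lemma \ref{lem_gap}(2), $G/S$ is critical and has potential 1. It is 2-connected, so $G-S$ is connected. The rest follows from Lemma \ref{lem_tight} applied to $G/S$.
\end{proof}

Put $R=\max\{R(s),R(s+1),R(s+2)\}$. From now on let $G\in\C_s$ with $n(G)>R+8$, and let $Z$ be a set of at most $s$ vertices meeting all cycles of length from 4 to 7. A vertex of $G$ is \emph{remote} if its distance from $Z$ and its depth both exceed $R+10$. A subgraph is remote if all its vertices are. Degrees are at most $2x+4$, so all but $O(1)$ vertices and marked triangles are remote.

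A 1-tip triangle \emph{hangs} on a 3-tip triangle if the outer neighbor of its tip lies in that triangle.

\begin{lemma}\label{lem_hang}
Let $G'\in\C_{s+2}$ with $n(G')>R$.
\begin{enumerate}[(1)]
\item No 2-tip triangle of $G'$ has depth greater than $R+1$.
\item Let $[uvw]$ be a 3-tip triangle with outer neighbors $u',v',w'$. Suppose that $w'$ lies in a 1-tip triangle $T$ of depth greater than $R+3$. Then $G'-\{u,v,w,w'\}+u'v'$ is a reduct of $G'$ to which Lemma \ref{lem_key} applies.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The outer neighbors $u',v'$ of the two tips $u,v$ would be light, hence distinct. Then $(\{u,v\},u',v')$ would be reducible, contrary to the last sentence of Lemma \ref{lem_key}.

(2) The vertices $u',v',w'$ are light, hence distinct. Take a reduct $W$ for $(\{u,v\},u',v')$ and the set $S$ of Lemma \ref{lem_key}. We have $u',v'\in S$. Also $w'\in S$, because $T$ is not a 3-tip triangle. Since $G'-S$ is connected, it equals $[uvw]$. Each vertex of $S\setminus V(W)$ has only two neighbors in $S$, so it is adjacent to $[uvw]$ and must be $w'$. Conversely, $w'\notin V(W)$, since $W$ has minimum degree at least 3. As $W-u'v'$ is induced, the claim follows.
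\end{proof}

In the reduct of Lemma \ref{lem_hang}(2), the two joints of $T$ have become tips. All other tips and joints that remain keep their kind. Depths decrease by at most 2, since $u'v'$ replaces a path of length 3.

\begin{lemma}\label{lem_neighbors}
\begin{enumerate}[(1)]
\item Let $G'\in\C_{s+1}$ with $n(G')>R+4$, and let $T$ be a hanging triangle of depth greater than $R+5$. Then the two other marked triangles meeting $T$ are 0-tip triangles.
\item No 0-tip triangle of $G$ meets two remote hanging triangles.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $T'$ be one of them. It contains a joint, and by Lemma \ref{lem_hang}(1) it has at most one tip. If it had one, it would be a 2-tip triangle in the reduct given by Lemma \ref{lem_hang}(2). That reduct is in $\C_{s+2}$, so this contradicts Lemma \ref{lem_hang}(1).

(2) Suppose that a 0-tip triangle $T'$ meets remote hanging triangles $T$ and $T^*$. These two are disjoint by (1). If they hang on the same triangle, then $G$ has a 6-cycle that avoids $Z$, a contradiction. Otherwise, apply Lemma \ref{lem_hang}(2) to $T$. In the reduct, which is in $\C_{s+1}$, the triangle $T^*$ is still hanging and $T'$ is a 1-tip triangle. This contradicts (1).
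\end{proof}

It remains to study sequences of 1-tip triangles.

\begin{definition}
Let $T_i=[y_{i-1}a_iy_i]$, $1\le i\le K$, be distinct 1-tip triangles with tips $a_i$, where $K\ge3$. They form a \emph{chain} if $y_0,\dots,y_K$ are distinct. They form a \emph{ring} if $y_0=y_K$ is the only coincidence. Let $c_i$ be the outer neighbor of $a_i$. Indices $i$ and $j$ are \emph{linked}, and are each other's \emph{partner}, if $c_i=a_j$. An index without a partner is \emph{outer}. A \emph{loop} is a linked pair $m<j$ such that no other linked pair lies in $\{m,\dots,j\}$.
\end{definition}

We consider only remote chains and rings. For a ring, let $U$ be its vertex set. For a chain, let $U$ be its vertex set without $y_0$ and $y_K$. Then $V(G)\setminus U$ is closed, and the vertices $c_i$ with $i$ outer are distinct terminals of $U$. Linked indices $i<j$ yield cycles of lengths $j-i+2$ and $j-i+3$ that avoid $Z$. Hence $j-i\ge6$.

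We shall color the triangles one at a time. Suppose that $y_{i-1}$ is colored, while $a_i$, $y_i$ and the other neighbors of $y_i$ are not. A \emph{forward step} at $T_i$ gives $a_i$ and $y_i$ the two colors that differ from the color of $y_{i-1}$. This is always possible, and we have the following freedom.
\begin{enumerate}[(G1)]
\item If $c_i$ is uncolored, then both orders are allowed. So we can make one of $a_i,y_i$, of our choice, avoid any prescribed color.
\item If $c_i$ is colored, then we can make $y_i$ avoid any prescribed color other than that of $c_i$.
\end{enumerate}
For (G2), give $y_i$ the color of $c_i$ if $y_{i-1}$ does not have it; otherwise both orders are allowed. A \emph{backward step} is defined symmetrically.

A \emph{run} in a word is a maximal block of consecutive equal entries. It is \emph{flanked} if it contains neither the first nor the last entry. The \emph{word} of a loop $m<j$ is the sequence $w_1w_2\dots$ of colors of $c_{m+1},\dots,c_{j-1}$. It has at least five entries.

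\begin{lemma}\label{lem_loop}
Let $m<j$ be a loop. Suppose that $y_{m-1}$, $y_j$ and $c_{m+1},\dots,c_{j-1}$ are colored, and the other vertices of $T_m,\dots,T_j$ are not. Suppose that the word of the loop is not constant, and that either $y_{m-1}$ does not have color $w_1$ or the first run has even length. Then the coloring extends to $T_m,\dots,T_j$.
\end{lemma}

\begin{proof}
Let $\alpha=w_1$, and let $\rho$ be the length of the first run. Make backward steps at $T_j,\dots,T_{m+\rho+1}$, using (G2) in the last one so that $y_{m+\rho}$ avoids $\alpha$. Color $y_{m+\rho-1},\dots,y_m$ alternately with $\alpha$ and with another color, starting with $\alpha$. Each of $T_{m+1},\dots,T_{m+\rho}$ then has a joint of color $\alpha$, so its tip can be colored. Thus $y_m$ has color $\alpha$ if $\rho$ is odd, and we may give it either of the other colors if $\rho$ is even.

If $y_{m-1}$ has color $\alpha$, then $\rho$ is even. We give $y_m$ and $a_m$ the other two colors, in an order that makes $a_m$ differ from $a_j$. Otherwise let $\beta$ be the color that differs from $\alpha$ and from the color of $y_{m-1}$. We color $(y_m,a_m)$ with $(\alpha,\beta)$ if $\rho$ is odd, and with $(\beta,\alpha)$ if $\rho$ is even. Here the color of $a_m$ is known in advance, so by (G1) the first step can make $a_j$ avoid it.
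\end{proof}

In the next two lemmas we extend a coloring of $G-U$, assuming at most one inequality between the colors of two terminals. This shows that $G$ is colorable or that $U$ belongs to a reducible triple. Both are impossible, the second by Lemma \ref{lem_key}, because $U$ contains a joint. We use the following consequence of (G1). Suppose that $c_i$ and $c_{i'}$ are both colored before a loop is treated, and $i,i'$ are not both outer. Then we can make these two colors differ, in the step that colors the later of the two vertices.

\begin{lemma}\label{lem_ring}
$G$ has no remote ring.
\end{lemma}

\begin{proof}
Suppose first that all indices of a remote ring are outer. Assume that $c_1$ and $c_2$ have different colors. Give $y_2$ the color of $c_2$, and make forward steps at $T_3,\dots,T_K,T_1$. By (G2), $y_1$ can avoid the color of $c_2$. Then $a_2$ can be colored.

Otherwise take a linked pair at least cyclic distance, and renumber so that it is a loop $1<j$. Color $y_0$, and make backward steps at $T_K,\dots,T_{j+1}$. We can make $c_2$ and $y_0$ differ, by the choice of the color of $y_0$ if 2 is outer, and by (G1) at the partner of 2 otherwise. If 3 and 4 are both outer, assume that $c_3$ and $c_4$ have different colors; otherwise arrange this by (G1). Now Lemma \ref{lem_loop} completes the coloring.
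\end{proof}

\begin{lemma}\label{lem_outer}
If $m<j$ is a loop of a remote chain and $m\ge2$, then $m-1$ and $m+1,\dots,j-1$ are all outer.
\end{lemma}

\begin{proof}
Suppose not. Make forward steps at $T_1,\dots,T_{m-1}$, and then backward steps at $T_K,\dots,T_{j+1}$. By Lemma \ref{lem_loop}, it suffices to make $y_{m-1}$ and $c_{m+1}$ differ and to make the word of the loop non-constant.

Case 1: $m-1$ and $m+1$ are both outer. Assume that $c_{m-1}$ and $c_{m+1}$ have different colors, and use (G2) at $T_{m-1}$. Some index $i$ with $m+2\le i\le j-1$ is not outer. Take another index $i'$ in this range, and make $c_i$ and $c_{i'}$ differ by (G1).

Case 2: $m-1$ or $m+1$ is not outer. If $m+1$ has a partner greater than $j$, use (G1) at this partner to make $c_{m+1}$ differ from $y_{m-1}$. Otherwise $c_{m+1}$ is colored before the step at $T_{m-1}$. If $c_{m-1}$ is still uncolored at that step, use (G1) there. If not, make $c_{m-1}$ and $c_{m+1}$ differ by (G1) at an earlier step, and use (G2) at $T_{m-1}$.

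Finally, if $m+2$ and $m+3$ are both outer, assume that $c_{m+2}$ and $c_{m+3}$ have different colors; otherwise arrange this by (G1). These choices are made at different triangles, since $m-1$ is not the partner of $m+2$ or $m+3$.
\end{proof}

We now use Kempe changes on a remote chain. A \emph{window} is a set of indices of one of two kinds:
\begin{enumerate}[(I)]
\item 61 consecutive outer indices;
\item the indices $m-1,m+1,\dots,j-1$ for a loop $m<j$ with $m\ge2$.
\end{enumerate}
All indices of a window are outer, by Lemma \ref{lem_outer}. Given a coloring of $G-U$, the \emph{entries} of the window are the colors of its vertices $c_i$. Its \emph{word} is the sequence of all entries for kind (I), and the word of the loop for kind (II). A \emph{trap} is a flanked run of even length. A window is \emph{won} if its word contains a trap. A window of kind (II) is also won if its word is not constant and either $c_{m-1}$ does not have color $w_1$ or the first run has even length.

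\begin{lemma}\label{lem_won}
No coloring of $G-U$ has a won window.
\end{lemma}

\begin{proof}
We show that such a coloring would extend to $G$. Suppose there is a trap of color $\alpha$ on the indices $i+1,\dots,i'-1$. Make forward steps at $T_1,\dots,T_i$ and backward steps at $T_K,\dots,T_{i'}$. By (G2), both $y_i$ and $y_{i'-1}$ can avoid $\alpha$. An odd number of joints lie between them. Color these alternately with $\alpha$ and with another color, starting and ending with $\alpha$. The remaining tips can then be colored.

In the other case, make forward steps at $T_1,\dots,T_{m-1}$, using (G2) in the last one if $c_{m-1}$ does not have color $w_1$. Then make backward steps at $T_K,\dots,T_{j+1}$ and apply Lemma \ref{lem_loop}.
\end{proof}

Consider the following game on the entries of one window. In each \emph{round} we name two colors. An opponent partitions the entries with these colors into \emph{classes} of size 1 or 2. We then swap the two colors on any classes we like.

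\begin{lemma}\label{lem_game}
From any initial entries, we can make a window won in at most ten rounds.
\end{lemma}

\begin{proof}
\emph{Kind (I).} Number the positions from $-30$ to $30$. In (a)--(c) we use local numbering.

(a) \emph{Nine consecutive equal entries win in one round.} Let positions $1,\dots,9$ have color $\alpha$, and name $\alpha,\beta$. If $\{i,i+1\}$ is a class for some $2\le i\le7$, swap it. So assume there is no such class. Swapping the classes of 3 and 4 gives a trap, unless $\{i,i+2\}$ is a class for some $i\in\{2,3\}$. In that case, swapping the classes of $i+3$ and $i+4$ gives a trap, unless $\{i+3,i+5\}$ is a class. In this last case we swap $\{i,i+2\}$ and $\{i+3,i+5\}$, and get $\alpha\beta\beta\alpha$ at positions $i+1,\dots,i+4$.

So we may assume, initially and after each round, that every run meeting $[-20,20]$ is flanked and has odd length. All runs considered below meet this interval.

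(b) \emph{A run of odd length $\rho\ge5$ wins in one round.} Let it occupy positions $1,\dots,\rho$. Name its color and any other, and swap the class of 3. The other member of this class misses $\{0,1,2\}$ or $\{4,\dots,\rho+1\}$. Accordingly, $\{1,2\}$ or $\{4,\dots,\rho\}$ becomes a trap.

(c) \emph{A run of length 3 wins in at most four rounds.} Let positions $1,2,3$ have color $\alpha$ and position 4 color $\gamma$. Name $\alpha,\gamma$. If $\{2,3\}$ is not a class, swap the class of 3. If this class contains 0 or 1, then the odd run starting at 4 grows by one and becomes a trap. Otherwise $\{1,2\}$ becomes a trap. If $\{2,3\}$ is a class, swapping it moves two entries into the next run and changes nothing else. We call this a \emph{shift}.

The same argument works to the left. The sets $\{1,2\}$ and $\{2,3\}$ cannot both be classes, so a run of length 3 with equal neighbors wins at once. Also, a shift into a run of length at least 3 wins by (a) or (b). Hence, unless we win earlier, two shifts take the course
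\[
\beta\,\alpha\alpha\alpha\,\gamma\,\beta\,\alpha\ \longrightarrow\ \beta\,\alpha\,\gamma\gamma\gamma\,\beta\,\alpha\ \longrightarrow\ \beta\,\alpha\,\gamma\,\beta\beta\beta\,\alpha ,
\]
where $\alpha,\beta,\gamma$ are the three colors. Now name $\alpha,\gamma$. If the adjacent entries $\alpha\gamma$ do not form a class, swapping the class of one of them gives a trap. If they do, swapping them gives $\alpha\beta\beta\beta\alpha$, which wins in the next round.

(d) It remains to treat the case that all runs meeting $[-5,5]$ have length 1. Suppose that three consecutive entries in $[-4,4]$ read $\alpha\beta\alpha$. Name $\alpha,\beta$, and swap the class of the middle entry. If this class contains one of the two neighbors, we get a trap. Otherwise we get a run of length at least 3, and the previous cases apply.

If there are no such entries, then positions $-2,\dots,2$ read $\gamma\alpha\beta\gamma\alpha$. Name $\alpha,\beta$. If $\{-1,0\}$ is not a class, swapping the class of $0$ gives a trap. If it is, swapping it gives $\gamma\beta\alpha\gamma\alpha$, and we continue as in the previous paragraph.

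\emph{Kind (II).} Let $w_0$ be the color of $c_{m-1}$. If the word is constant, one swap of the class of $w_1$ makes it non-constant. If the window is still not won, then $w_0=w_1=\alpha$ and the first run has odd length $\rho$.

Let $\rho\ge3$. Name $\alpha$ and any other color, and swap the class of $w_1$. If this class contains $w_0$, then $w_2\dots w_\rho$ becomes a trap. Otherwise $w_0\ne w_1$ afterwards, and one of $w_2,w_3$ keeps the color $\alpha$. In both cases the window is won.

Let $\rho=1$. We may assume that the word contains all three colors or contains $\alpha$ at least three times. Indeed, otherwise the color of $w_2$ occurs at least three times. Naming it and the missing color, and swapping the class of $w_2$, then produces all three colors and keeps $w_0=w_1\ne w_2$. Under this assumption the second run is flanked, so we may assume that its length is odd. Name $\alpha$ and $w_2$, and swap the class of $w_1$. The word stays non-constant. If the class contains $w_0$, then the first run now has even length. Otherwise $w_0\ne w_1$. In both cases the window is won.
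\end{proof}

\begin{lemma}\label{lem_chain}
Every remote chain of $G$ has $O(1)$ triangles.
\end{lemma}

\begin{proof}
We first show that for each $h$ there is an integer $M(h)$, depending only on $h$ and $x$, such that no remote chain has $M(h)$ disjoint windows of size at most $h$. Take a coloring of $G-U$, and play the game on many such windows at once, with Kempe components as the opponent.

Suppose that $M$ windows are in play at the start of a round. At least $M/3$ of them name the same two colors, and we keep only these. We discard those that have a vertex $c_i$ in a Kempe component that is not clean. By Lemma \ref{lem_kempe}, there are at most $3x$ of them. By the same lemma, the components divide the entries of each remaining window into classes of size at most 2, and each window shares components with at most $h$ others. So we can keep at least $(M/3-3x)/(h+1)$ windows, no two of which share a component. The swaps required for these windows can be made simultaneously, and they give a new coloring of $G-U$.

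If $M(h)$ is large enough, some window stays in play for ten rounds. By Lemma \ref{lem_game} it is won at some moment, contrary to Lemma \ref{lem_won}.

Put $K_0=61M(61)$. A remote chain of $K_0$ triangles has a linked pair, since otherwise it has $M(61)$ disjoint windows of kind (I). We apply this to subchains. In any remote chain, every $K_0$ consecutive indices contain a linked pair, and hence a loop. So every $K_0+1$ consecutive indices contain a window of kind (II), of size at most $K_0$. Therefore a remote chain has fewer than $(K_0+1)M(K_0)$ triangles.
\end{proof}

\subsection{Discharging in $G$}

Give each vertex $v$ the initial charge $3-d_G(v)+t_G(v)/3$, and give each marked triangle the charge 0. A tip has charge $\frac13$ and a joint has charge $-\frac13$. By (\ref{eq_p}), the total charge is $1-\ell$. We apply two rules.

\begin{enumerate}[$R1.$]
\item Each tip gives $\frac13$ to its marked triangle.
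\item Each joint takes $\frac16$ from each of its two marked triangles.
\end{enumerate}

Afterwards every light vertex has charge 0, and an $i$-tip triangle has charge $\frac i3-\frac{3-i}6=\frac{i-1}2$. The heavy vertices and the marked triangles containing them are $O(1)$ in number and carry total charge $O(1)$. Let $t_i$ be the number of $i$-tip triangles. Lemma \ref{lem_hang}(1) gives $t_2=O(1)$, and therefore
\begin{equation}\label{eq_count}
t_0=2t_3+O(1).
\end{equation}

If $t_0\le1$, then $t_3=O(1)$, and Claim \ref{claim_03} below holds already. So for the next two claims we assume $t_0\ge2$. A \emph{cluster} is a component of the subgraph induced by the vertices of the 3-tip triangles.

\begin{claim}\label{claim_cluster}
A cluster with $j$ marked triangles is left by exactly $j+2$ edges, and $j=O(1)$.
\end{claim}

\begin{proof}
Let $U$ be the vertex set of the cluster and let $S=V(G)\setminus U$. Then $S$ is closed, and $|S|\ge4$ since $t_0\ge2$. Suppose that the cluster contains $i$ plain edges, so that $3j-2i$ edges leave it. Then
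\[
p(S)-p(G)=-9j+5j+2(3j-i)=2(j-i).
\]
Lemma \ref{lem_gap}(1) gives $i\le j-1$, and connectivity gives $i\ge j-1$. So $j+2$ edges leave the cluster, and $p(S)=p(G)+2$.

By Lemma \ref{lem_gap}(2), in every coloring of $G-U$ all terminals of $U$ have the same color. Fix a coloring, and consider this color together with another one. If there are at least three terminals, then none of them lies in a clean component, since a swap on it would recolor some of them but not all. By Lemma \ref{lem_kempe}, there are at most $\max\{2,3x\}$ terminals. Each of them is the end of exactly one edge leaving $U$, and at most $3x$ such edges end at heavy vertices. So $j=O(1)$.
\end{proof}

\begin{claim}\label{claim_03}
$t_0+t_3=O(1)$.
\end{claim}

\begin{proof}
Let $\kappa$ be the number of clusters. By Claim \ref{claim_cluster}, exactly $t_3+2\kappa$ edges leave clusters. All but $O(1)$ of them end in remote marked triangles. These triangles have a tip, and they are neither 2-tip nor 3-tip triangles. So they are hanging, and different edges end in different triangles. By Lemma \ref{lem_neighbors}, each of them meets two 0-tip triangles, and no 0-tip triangle is met twice. Hence
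\[
t_0\ge 2t_3+4\kappa-O(1).
\]
Comparison with (\ref{eq_count}) gives $\kappa=O(1)$. Claim \ref{claim_cluster} then gives $t_3=O(1)$, and (\ref{eq_count}) gives $t_0=O(1)$.
\end{proof}

\begin{claim}\label{claim_1}
$t_1=O(1)$.
\end{claim}

\begin{proof}
Form an auxiliary graph on the remote 1-tip triangles, joining two of them when they share a joint. It has maximum degree at most 2. By Lemmas \ref{lem_ring} and \ref{lem_chain}, its components are paths with $O(1)$ vertices. An end of such a path shares a joint with a marked triangle that is not a remote 1-tip triangle. By Claim \ref{claim_03} and the bound on $t_2$, there are only $O(1)$ triangles of this kind. So there are $O(1)$ components.
\end{proof}

Thus $G$ has $O(1)$ marked triangles. Every light vertex lies in one of them, and there are at most $x$ heavy vertices. Hence $n(G)=O(1)$. This completes the induction and proves Theorem \ref{thm_bounded}.

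\section{The proof of Theorem \ref{thm_six}}

By \cite{Erdos} there is a critical graph $F$ of girth at least 8. Let $ab$ be an edge of $F$. The graph $F-ab$ is colorable, each of its colorings gives $a$ and $b$ the same color, and the distance between $a$ and $b$ in it is at least 7.

Take vertices $z_1,z_2,z_3,z_4$. For $i=1,2,3$, add a copy of $F-ab$ in which $a=z_i$ and $b=z_{i+1}$. For $k\ge1$, obtain $G_k$ by adding disjoint triangles $[u_iv_iw_i]$, $1\le i\le k$, and the following edges:
\[
v_iu_{i+1}\ (1\le i<k),\qquad w_iz_1\ (i\text{ odd}),\qquad w_iz_2\ (i\text{ even}),\qquad u_1z_3,\qquad v_kz_4 .
\]

Without the edges of the three copies, $G_k$ is planar: draw the triangles in a row, pointing alternately up towards $z_1$ and down towards $z_2$. The number of omitted edges does not depend on $k$, and each can be added on its own handle. So all the graphs $G_k$ embed in one surface.

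A cycle using an edge of a copy of $F-ab$ has length at least 8. Any other cycle that is not a triangle passes through $z_1$ or $z_2$. Along the row, $w_i$ and $w_j$ are at distance $2|i-j|+1$ for $i\ne j$. So such a cycle has length at least 7 if it contains one of $z_1,z_2$, and at least 10 if it contains both. Hence $G_k$ has no cycles of length from 4 to 6.

In a coloring of $G_k$, the four vertices $z_i$ would have the same color, say 1. Neither $u_1$ nor $w_1$ has color 1, so $v_1$ has color 1. Inductively every $v_i$ has color 1, which is impossible for $v_k$. So $G_k$ has a critical subgraph.

On the other hand, $G_k-\{u_i,v_i,w_i\}$ is colorable for every $i$. Color the three copies so that $z_1,\dots,z_4$ get color 1, and color $(u_h,v_h,w_h)$ with $(2,1,3)$ for $h<i$ and with $(1,2,3)$ for $h>i$. Hence every critical subgraph of $G_k$ meets all $k$ triangles and has at least $k$ vertices. Since $k$ is arbitrary, Theorem \ref{thm_six} follows.

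\end{document}
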